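\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\J}{{\mathbb J}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\reg}{{\mathrm{reg}}}
\DeclareMathOperator{\adj}{Adj}

\begin{document}

\title{\bf A short proof of the difference equation criterion for polynomial
perturbations of hermitian functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cantero, Moral and Vel\'azquez showed that two hermitian functionals on the unit circle
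differ by a Laurent polynomial factor exactly when a matrix difference equation built
from their Schur parameters has a polynomial solution of a prescribed shape. We give a
short proof of their theorem, for perturbations of any degree and for functionals which
may be indefinite and may have only finitely many orthogonal polynomials.

The equation is always solvable by rational matrices. We show that keeping the prescribed
shape for one more step is the same as matching one more moment of the two functionals,
which gives necessity and sufficiency together. The quasi-definiteness criteria for the
direct and inverse problems follow.
\end{abstract}

\noindent{\it Mathematics Subject Classification}: 42C05.

\section{Introduction}

Multiplication by a Laurent polynomial is one of the basic ways of passing from one family
of orthogonal polynomials on the unit circle to another. The new polynomials can be written
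as determinants in the old ones or in their kernels (see \cite{GoMa,IsRu}, and
\cite{Wi,AMT} for non-hermitian versions). Perturbations of low degree are treated in
\cite{GaMa,CGM}, among others, and \cite{CMMV} interprets these modifications as Darboux
transformations of CMV matrices.

Cantero, Moral and Vel\'azquez \cite{CMV} described the relation $u=vL$, for a hermitian
Laurent polynomial $L$ of any degree, by a $2\times2$ difference equation linking the Schur
parameters of $u$ and $v$. They answer three questions (numbers and comparisons refer to
the arXiv version of their paper):
\begin{itemize}
\item Basic problem: when is $u$ a multiple of $vL$? The answer is their main result,
Theorem 2.12, which contains Theorem 2.13.
\item Direct problem: given $v$, how many orthogonal polynomials does $vL$ have?
This is Theorem 3.3.
\item Inverse problem: given $u$, which solutions $v$ have a prescribed number of
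orthogonal polynomials? This is Theorem 3.5.
\end{itemize}

The only proof of the main result known to us is the original one. It first finds a basis
of certain orthogonal complements, which yields a connection formula between the two
families in each degree. A cancellation lemma for polynomial matrices then turns
consecutive connection formulas into the difference equation. The converse is a separate
argument, and the inverse form of the equation goes through a further equivalence theorem.

Here the difference equation is not derived at all. We use it to define a sequence of
rational matrices, and ask only whether they have the required shape. At each step there is
a single obstruction, the top coefficient of one entry, and by identity (\ref{KEY}) below
it is a nonzero multiple of $vL[\varphi_j]$, where $\varphi_j$ is the $j$-th orthogonal
polynomial of $u$. These are precisely the numbers which decide whether $vL$ is a multiple
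of $u$. Thus one short lemma proves both implications, for any starting index. The
orthogonal complements, the cancellation lemma and the intermediate equivalences
\cite[Theorems 2.4, 2.10, 2.11]{CMV} are not needed, and the connection formulas come out
as a consequence.

The theorems, the algorithms and the matrix classes below are due to \cite{CMV}. We also
keep some of its elementary devices: the factorized form of the recurrence, the
propagation of the initial condition and of the determinant, evaluation at the origin to
go one step back, and adjugates to exchange the direct and inverse equations. What we add
is Lemma \ref{STEP} and the proof based on it. No result of \cite{CMV} is assumed.

Section \ref{HPM} contains the proof of the main theorem, and Section \ref{DIP} deduces the
answers to the other two questions. We close this introduction with notation and some
classical facts.

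Let $\T$ be the unit circle, $\PP_n$ the space of complex polynomials of degree at most
$n$, and $\Lambda_{-n,n}$ the span of $z^{-n},\dots,z^n$. Put $f_*(z)=\overline f(1/z)$,
and $p^{*_n}=z^np_*$ for $p\in\PP_n$. The symbol $\propto$ means equality up to a nonzero
real factor. All functionals are linear on $\C[z,z^{-1}]$ and hermitian, that is,
$v[f_*]=\overline{v[f]}$. We write $u\equiv v$ in $\PP_n$ when $u\propto v$ on
$\Lambda_{-n,n}$. A hermitian Laurent polynomial of degree $r\geq1$ is one of the form
$$
L=z^{-r}A, \qquad \deg A=2r, \qquad A^{*_{2r}}=A,
$$
and $vL$ denotes the hermitian functional $f\mapsto v[Lf]$.

A functional $v$ is quasi-definite in $\PP_N$ if it has monic orthogonal polynomials (MOP)
$\psi_0,\dots,\psi_N$, with $\deg\psi_j=j$ and
$\varepsilon_j=v[\psi_j\psi_{j*}]\in\R\setminus\{0\}$. With $\psi_j^*=\psi_j^{*_j}$, the
orthogonality conditions and their conjugates read
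\begin{equation}\label{ORT}
v[z^{-k}\psi_j]=\varepsilon_j\delta_{k,j}, \qquad
v[z^{-k}\psi_j^*]=\varepsilon_j\delta_{k,0}, \qquad 0\leq k\leq j.
\end{equation}
The Schur parameters $b_j=\psi_j(0)$, $j\geq1$, lie in $\C\setminus\T$, and the columns
$\Psi_j=(\psi_j,\psi_j^*)^t$ obey the Szeg\H{o} recurrence (see \cite{JNT,Si})
\begin{equation}\label{SZ}
\Psi_j=\cT_j\Psi_{j-1}, \qquad \cT_j=\cB_jZ, \qquad
\cB_j=\begin{pmatrix}1&b_j\\ \overline b_j&1\end{pmatrix}, \qquad
Z=\begin{pmatrix}z&0\\0&1\end{pmatrix}.
\end{equation}
Since $\cT_j$ is invertible for $z\neq0$ and $\psi_j^*(0)=1$, the polynomials $\psi_j$ and
$\psi_j^*$ are coprime. For a second functional $u$ we write
$\varphi_j,\Phi_j,a_j,\cA_j,\cS_j$ in place of $\psi_j,\Psi_j,b_j,\cB_j,\cT_j$.

\section{Polynomial modifications and the difference equation}\label{HPM}

Throughout this section $u$ is quasi-definite in $\PP_n$, $v$ is quasi-definite in
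$\PP_{n+r}$, and $L=z^{-r}A$ is hermitian of degree $r$. A hermitian functional is
determined on $\Lambda_{-n,n}$ by its values on the basis $\varphi_0,\dots,\varphi_n$ of
$\PP_n$. Therefore
\begin{equation}\label{MOM}
u\equiv vL \text{ in } \PP_n
\quad\Longleftrightarrow\quad
vL[1]\neq0 \ \text{ and } \ vL[\varphi_1]=\dots=vL[\varphi_n]=0.
\end{equation}
We will read these conditions off matrices of the following kind.

\begin{defn}
Let $\M_r$ be the set of matrices
$$
M=\begin{pmatrix}C&D\\ D^*&C^*\end{pmatrix}, \qquad C,D\in\PP_r,
$$
where the star on a matrix entry always means $*_r$. Such a matrix belongs to $\J_r$ if
$\deg D<\deg C=r$, and to $\J_r^\reg$ (it is {\it regular}) if in addition $C(0)\neq0$.
\end{defn}

These are the classes $\J_r$, $\J_r^\reg$ of \cite{CMV}, where the lower left entry is
written $zD^{*_{r-1}}$. Two properties can be seen directly.
\begin{itemize}
\item[(a)] $\M_r$ is stable under multiplication, on either side, by a constant matrix
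$\left(\begin{smallmatrix}p&q\\ \overline q&\overline p\end{smallmatrix}\right)$, in
particular by $\cA_j^{\pm1}$ and $\cB_j^{\pm1}$.
\item[(b)] For $M\in\J_r$, the polynomial $\det M=CC^*-DD^*$ is fixed by $*_{2r}$ and equals
$C(0)C^*(0)$ at the origin. So $M$ is regular iff $\det M(0)\neq0$. In that case
$z^{-r}\det M$ is hermitian of degree $r$, and the nonzero real multiples of
$\adj M=\left(\begin{smallmatrix}C^*&-D\\ -D^*&C\end{smallmatrix}\right)$ lie in
$\J_r^\reg$.
\end{itemize}

\begin{defn}
A {\it chain} is a sequence $\cC_0,\dots,\cC_n$ of $2\times2$ matrices of rational
functions such that
$$
\cC_j\cT_{j+r}=\cS_j\cC_{j-1} \quad (1\leq j\leq n), \qquad
\cC_j\Psi_{j+r}=A\Phi_j \quad (0\leq j\leq n).
$$
\end{defn}

Whether or not $u$ and $v$ are related, any rational matrix $\cC_m$ with
$\cC_m\Psi_{m+r}=A\Phi_m$ extends to exactly one chain. Indeed, the recurrence can be
solved uniquely in both directions, and by (\ref{SZ}) it gives
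$$
\cC_j\Psi_{j+r}-A\Phi_j=\cS_j\,(\cC_{j-1}\Psi_{j+r-1}-A\Phi_{j-1}).
$$
It also gives
\begin{equation}\label{DET}
(1-|b_{j+r}|^2)\det\cC_j=(1-|a_j|^2)\det\cC_{j-1}.
\end{equation}

The following lemma assigns one of the conditions (\ref{MOM}) to each step of a chain.

\begin{lem}\label{STEP}
For any chain and $1\leq j\leq n$,
$$
\cC_j\in\J_r \quad\Longleftrightarrow\quad
\cC_{j-1}\in\J_r \ \text{ and } \ vL[\varphi_j]=0.
$$
If $\cC_0\in\J_r$, then $\cC_0$ is regular iff $vL[1]\neq0$.
\end{lem}

\begin{proof}
Let $j\geq0$ and suppose that $\cC_j\in\M_r$ has first row $(C,D)$, so that
\begin{equation}\label{ROW}
A\varphi_j=C\psi_{j+r}+D\psi_{j+r}^*.
\end{equation}
Let $d$ be the coefficient of $z^r$ in $D$. If $d=0$, comparing degrees in (\ref{ROW})
gives $\deg C=r$. Hence $\cC_j\in\J_r$ iff $d=0$. Now multiply (\ref{ROW}) by $z^{-r}$ and
apply $v$. Since $z^{-r}C$ and $z^{-r}D$ are combinations of $1,z^{-1},\dots,z^{-r}$,
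relations (\ref{ORT}) yield
\begin{equation}\label{KEY}
vL[\varphi_j]=\varepsilon_{j+r}\bigl(d+\delta_{j,0}\,C(0)\bigr).
\end{equation}
This proves the last assertion, and reduces the first one to
$$
\cC_j\in\M_r \quad\Longleftrightarrow\quad \cC_{j-1}\in\J_r.
$$
The recurrence says that $\cC_j=\cA_j(Z\cC_{j-1}Z^{-1})\cB_{j+r}^{-1}$. By (a),
$\cC_j\in\M_r$ iff $Z\cC_{j-1}Z^{-1}\in\M_r$, that is, iff
$$
\cC_{j-1}=\begin{pmatrix}F&G/z\\ zG^*&F^*\end{pmatrix}
\quad\text{for some } F,G\in\PP_r.
$$
Every matrix of $\J_r$ has this form. Conversely, if $\cC_{j-1}$ has this form, then
$A\varphi_{j-1}=F\psi_{j+r-1}+(G/z)\psi_{j+r-1}^*$ and $\psi_{j+r-1}^*(0)=1$ force
$G(0)=0$. Thus $G/z\in\PP_{r-1}$ and $(G/z)^*=zG^*$. So $\cC_{j-1}$ lies in $\M_r$ and has
$d=0$, whence $\cC_{j-1}\in\J_r$.
\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 2.12]{CMV}}]\label{MAIN}
Let $u$ be quasi-definite in $\PP_n$, let $v$ be quasi-definite in $\PP_{n+r}$, and fix
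$0\leq m\leq n$. For $L=z^{-r}A$ hermitian of degree $r$, the following are equivalent:
\begin{itemize}
\item[(i)] $u\equiv vL$ in $\PP_n$.
\item[(ii)] Some $\cC_m\in\J_r^\reg$ and $\cC_{m+1},\dots,\cC_n\in\J_r$ satisfy
\begin{equation}\label{DIR}
\cC_m\Psi_{m+r}=A\Phi_m, \qquad \cC_j\cT_{j+r}=\cS_j\cC_{j-1} \quad (m<j\leq n).
\end{equation}
\item[(iii)] Some $\cX_m\in\J_r^\reg$ and $\cX_{m+1},\dots,\cX_n\in\J_r$ satisfy
\begin{equation}\label{INV}
\cX_m\Phi_m=\Psi_{m+r}, \qquad \cT_{j+r}\cX_{j-1}=\cX_j\cS_j \quad (m<j\leq n),
\end{equation}
and $\det\cX_m\propto A$.
\end{itemize}
The matrices in {\rm(ii)} and {\rm(iii)} are then unique and regular, and for
$m\leq j\leq n$
$$
A\Phi_j=\cC_j\Psi_{j+r}, \qquad \Psi_{j+r}=\cX_j\Phi_j, \qquad
\det\cC_j\propto A, \qquad \det\cX_j\propto A.
$$
Without the condition $\det\cX_m\propto A$, statement {\rm(iii)} holds iff $u\equiv vL$ in
$\PP_n$ for some hermitian $L$ of degree $r$.
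\end{thm}

\begin{proof}
(i) $\Leftrightarrow$ (ii). As $\psi_r$ and $\psi_r^*$ are coprime, there are unique
polynomials $C$, $D$ with $A=C\psi_r+D\psi_r^*$ and $\deg D<r$. Then $\deg C=r$, and
applying $*_{2r}$ gives $A=D^*\psi_r+C^*\psi_r^*$. So exactly one chain has
$\cC_0\in\J_r$.

If (i) holds, then by (\ref{MOM}) and Lemma \ref{STEP} this chain stays in $\J_r$ and
$\cC_0$ is regular. By (\ref{DET}) all its terms are regular, and we have (ii). If (ii)
holds, extend the given matrices to a chain. Since $\cC_n\in\J_r$, the lemma shows that all
its terms lie in $\J_r$, so that it is the chain above, and that $vL[\varphi_j]=0$ for
$1\leq j\leq n$. By (\ref{DET}) regularity passes from $\cC_m$ to $\cC_0$, so $vL[1]\neq0$
and we have (i).

(ii) $\Leftrightarrow$ (iii). Assume (ii). From
$(\det\cC_j)\Psi_{j+r}=A\,(\adj\cC_j)\Phi_j$ and the coprimality of the entries of
$\Psi_{j+r}$, we see that $A$ divides $\det\cC_j$. Both have degree $2r$ and are fixed by
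$*_{2r}$, so $\det\cC_j\propto A$. Assuming (iii) instead, we get $\det\cX_j\propto A$ by
taking determinants in the recurrence (\ref{INV}). Now, by (b), the map $M\mapsto AM^{-1}$
is an involution of the set $\{M\in\J_r^\reg:\det M\propto A\}$. It exchanges (\ref{DIR})
with (\ref{INV}), and $A\Phi_j=\cC_j\Psi_{j+r}$ with $\Psi_{j+r}=\cX_j\Phi_j$. This proves
the equivalence and the stated properties of the $\cX_j$.

For the last assertion, given a solution of (\ref{INV}) take $L=z^{-r}\det\cX_m$, which is
hermitian of degree $r$ by (b).
\end{proof}

\begin{rem}
The cases $m=0$ and $m=r$ give Theorem 2.13 of \cite{CMV}, and together with $m=n$ they
give the equivalences in its Theorems 2.10 and 2.11. By uniqueness, the solutions for
different $n$ extend each other, so the theorem also holds for infinite sequences of MOP.
\end{rem}

\begin{rem}
If $n\geq r$, condition (i) determines $L$ up to a real factor, because the numbers
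$vL[z^{r-k}]=v[z^{-k}A]$, $0\leq k\leq 2r$, determine $A$ when $v$ is quasi-definite in
$\PP_{2r}$. Under (i), every regular solution of (\ref{INV}) then has $\det\cX_j\propto A$.
If $n<r$, different perturbations satisfy (i), and the determinant in (iii) tells which of
them corresponds to a given solution.
\end{rem}

\section{The direct and inverse problems}\label{DIP}

Now only one of the two functionals is known to have MOP. To reduce this situation to
Theorem \ref{MAIN} we use Favard's theorem on the circle: {\it any
$b_1,\dots,b_N\in\C\setminus\T$ are the Schur parameters of a functional quasi-definite in
$\PP_N$, unique on $\Lambda_{-N,N}$ up to a nonzero real factor.}

We recall why this classical fact holds. Define $\psi_j$ by (\ref{SZ}) with
$\Psi_0=(1,1)^t$. The only candidates are given by $v[1]=\varepsilon_0\in\R\setminus\{0\}$
and $v[\psi_j]=0$ for $1\leq j\leq N$. They satisfy (\ref{ORT}) with
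$\varepsilon_j=(1-|b_j|^2)\varepsilon_{j-1}$, by induction on $j$: use (\ref{SZ}) for
$0<k<j$, the identity $\psi_j^*=\overline b_j\psi_j+(1-|b_j|^2)\psi_{j-1}^*$ for $k=0$, and
conjugation for $k=j$.

\subsection{Direct problem}

Here $v$ and $L$ are the data, and the $a_j$ are unknowns.

\begin{thm}[{\cite[Theorem 3.3]{CMV}}]\label{DP}
Let $v$ be quasi-definite in $\PP_{n+r}$ and $L=z^{-r}A$ hermitian of degree $r$. The
functional $vL$ is quasi-definite in $\PP_n$ iff $(\ref{DIR})$, with $m=0$ and
$\Phi_0=(1,1)^t$, has a solution $a_1,\dots,a_n\in\C$, $\cC_0,\dots,\cC_n\in\J_r^\reg$. In
that case the $a_j$ lie off $\T$ and are the Schur parameters of $vL$, its MOP are given by
$A\Phi_j=\cC_j\Psi_{j+r}$, and $\det\cC_j\propto A$.
\end{thm}

\begin{proof}
Necessity is Theorem \ref{MAIN} with $u=vL$. Given a solution, (\ref{DET}) shows that
$|a_j|\neq1$, so the $a_j$ are the Schur parameters of some $u$ quasi-definite in $\PP_n$.
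Theorem \ref{MAIN} gives $u\equiv vL$ in $\PP_n$ and the remaining assertions.
\end{proof}

The solution is found one step at a time. Let $\cC_{j-1}\in\J_r^\reg$ have first row
$(C,D)$, and let $\alpha$, $\gamma$ be the coefficients of $z^r$ in $C$ and $zD$. For any
$a_j\in\C$, the matrix $\cC_j=\cA_j(Z\cC_{j-1}Z^{-1})\cB_{j+r}^{-1}$ lies in $\M_r$, and
the coefficient of $z^r$ in its first row is
$(\alpha,\gamma+a_j\overline{C(0)})\,\cB_{j+r}^{-1}$. Hence $\cC_j\in\J_r$ iff
\begin{equation}\label{PAR}
\alpha\,b_{j+r}=\gamma+a_j\overline{C(0)}.
\end{equation}
This determines $a_j$, and by (\ref{DET}) the matrix $\cC_j$ is regular iff $|a_j|\neq1$.
Starting from the unique $\cC_0$, which is regular iff $v[L]\neq0$, we obtain Algorithm D
of \cite{CMV}. By Theorem \ref{DP}, $vL$ is quasi-definite in $\PP_n$ iff $v[L]\neq0$ and
the algorithm produces $a_1,\dots,a_n$ without meeting $\T$.

\subsection{Inverse problem}

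Here $u$ is given and $v$ is unknown. The two parts of \cite[Theorem 3.5]{CMV} are the
cases $m=r$ and $m=0$ of the next result. The final extension of the moments is done as in
that paper.

\begin{thm}\label{IP}
Let $u$ be quasi-definite in $\PP_n$ and $0\leq m\leq n$. Suppose that
$b_1,\dots,b_{m+r}\in\C\setminus\T$, $b_{m+r+1},\dots,b_{n+r}\in\C$ and
$\cX_m,\dots,\cX_n\in\J_r^\reg$ satisfy $(\ref{INV})$, where
$\Psi_{m+r}=\cT_{m+r}\cdots\cT_1(1,1)^t$. Let $L=z^{-r}A$ with $A\propto\det\cX_m$. Then
exactly one solution $v$ of $u=vL$ is quasi-definite in $\PP_{n+r}$ with Schur parameters
$b_1,\dots,b_{n+r}$. For $m\leq j\leq n$ its MOP satisfy $\Psi_{j+r}=\cX_j\Phi_j$, and
$\det\cX_j\propto A$.

Every $v$ quasi-definite in $\PP_{n+r}$ such that $u=vL$, for some hermitian $L$ of degree
$r$, arises in this way.
\end{thm}

\begin{proof}
Taking determinants in the recurrence (\ref{INV}) shows that no $b_j$ lies on $\T$. These
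parameters therefore define $v$ on $\Lambda_{-n-r,n+r}$ up to a nonzero real factor.
Theorem \ref{MAIN} gives the formulas for $\cX_j$ and $u\equiv vL$ in $\PP_n$, so exactly
one choice of the factor makes $u=vL$ on $\Lambda_{-n,n}$. For $k>n$, the equation
$v[z^kL]=u[z^k]$ expresses $v[z^{k+r}]$ through moments $v[z^l]$ with $|l|<k+r$. Thus $v$
has a unique hermitian extension with $u=vL$. The converse is (i) $\Rightarrow$ (iii) of
Theorem \ref{MAIN}.
\end{proof}

Rescaling $L$ only rescales $v$, so the data determine $v$ up to a real factor. By the case
$n=m$, the initial data $b_1,\dots,b_{m+r}$, $\cX_m$ already do so.

The recurrence (\ref{INV}) is (\ref{DIR}) with $a_j$ and $b_{j+r}$ exchanged. Let
$\cX_{j-1}\in\J_r^\reg$ have first row $(X,Y)$, and let $y$ be the coefficient of $z^r$ in
$zY$. The polynomial $X$ is monic because $\cX_{j-1}\Phi_{j-1}=\Psi_{j+r-1}$, so
(\ref{PAR}) becomes
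$$
a_j=y+b_{j+r}\overline{X(0)}.
$$
This determines $b_{j+r}$ and then $\cX_j\in\J_r$, which is regular iff $|b_{j+r}|\neq1$.
It is the step common to Algorithms I1--I3 of \cite{CMV}. The functional $v$ attached to
the initial data is quasi-definite in $\PP_{n+r}$ iff this procedure produces
$b_{m+r+1},\dots,b_{n+r}$ without meeting $\T$. Sufficiency is Theorem \ref{IP}. For
necessity, Theorem \ref{MAIN} supplies a regular solution of (\ref{INV}), whose first term
is the given $\cX_m$ by the uniqueness statement of that theorem for $n=m$.

\end{document}
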